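# Hamiltonian cycles and large cliques in generating graphs of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating graph of a finite group $G$ has the non-identity elements of $G$ as vertices, two of them being adjacent when they generate $G$. Breuer, Guralnick, Lucchini, Maróti and Nagy conjectured that for $|G|\ge4$ this graph is Hamiltonian exactly when every proper quotient of $G$ is cyclic. We prove this conjecture with at most finitely many exceptions. We also prove that for simple groups of Lie type the clique number of the graph is asymptotic to the least number of proper subgroups covering $G$. Together with known results, this answers a question of Blackburn for all non-abelian finite simple groups except the alternating groups of prime degree $(q^d-1)/(q-1)$.

## 1 Introduction

Let $G$ be a finite group. The *generating graph* $\Gamma(G)$ has vertex set $G\setminus\{1\}$, and distinct vertices $x,y$ are adjacent if and only if $\langle x,y\rangle=G$. If $\Gamma(G)$ has no isolated vertex, then every proper quotient of $G$ is cyclic. The converse was proved for simple groups by Guralnick and Kantor [15], and in general by Burness, Guralnick and Harper [7]. The following conjecture predicts much more.

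**Conjecture 1.1** ([5, Conjecture 1.6]). *Let $G$ be a finite group of order at least $4$. Then $\Gamma(G)$ has a Hamiltonian cycle if and only if every proper quotient of $G$ is cyclic.*

In [5] the conjecture was proved for soluble groups, for almost simple sporadic groups, and for sufficiently large simple groups and symmetric groups. It was also proved there for $T\wr C_m$ with $T$ a sufficiently large simple group and $m$ a prime power. Erdem [10] gave an explicit bound for symmetric groups. These results leave open, for instance, the general almost simple group of Lie type and the groups whose socle is a high power of a fixed simple group. Our first main result covers all of these.

**Theorem 1.2.** *Conjecture 1.1 holds for all but finitely many finite groups.*

For a non-cyclic group $G$, let $\omega(G)$ be the clique number of $\Gamma(G)$, and let $\sigma(G)$ be the least number of proper subgroups whose union is $G$. A proper subgroup contains at most one vertex of a clique, so $\omega(G)\le\sigma(G)$.

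**Question 1.3** (Blackburn [4]). *Does $\omega(G)/\sigma(G)$ tend to $1$ as $|G|\to\infty$, where $G$ runs over the non-abelian finite simple groups?*

Positive answers are known for linear groups of dimension at least $12$ [6], for Suzuki groups [25], and for alternating groups of composite degree [4, 13]. Our second main result deals with all groups of Lie type.

**Theorem 1.4.** *If $G$ is a finite simple group of Lie type, then $\omega(G)/\sigma(G)\to1$ as $|G|\to\infty$.*

The proof also determines the asymptotic value of both numbers; see Tables 1 and 2 and Section 5.1. Call a prime *projective* if it equals $(q^d-1)/(q-1)$ for a prime power $q$ and an integer $d\ge2$.

**Theorem 1.5.** *Question 1.3 has a positive answer for the class of all non-abelian finite simple groups other than $A_p$ with $p$ a projective prime.*

**Remark 1.6.** Two things are not proved here. We give no explicit bound on the possible exceptions in Theorem 1.2. We also do not decide Question 1.3 for $A_p$ with $p$ projective, where a $p$-cycle lies in many conjugates of $\mathrm{P\Gamma L}_d(q)$. It is not known whether there are infinitely many such primes.

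Our starting point is the scheme by which Xia, Zheng and Zhou [28] construct cubic graphical regular representations. One fixes an element $x$ with few maximal overgroups, chooses a partner at random, and bounds the probability of failure by a sum over those overgroups. The scheme has earlier roots, notably in [15]. For Theorem 1.4 we apply it to all members of a clique simultaneously. For Theorem 1.2 we show that the sum is small for almost every $x$, and we treat the other elements through their centralizers. The use of matchings between cosets is in the spirit of [5]. Choosing one random element from each member of a covering goes back to [4] and [6].

Section 2 collects the tools. Section 3 proves Theorem 1.2. Sections 4 and 5 treat cliques in classical and exceptional groups, and Theorem 1.4 follows from Propositions 4.1 and 5.1. Theorem 1.5 is deduced at the end.

## 2 Preliminaries and methodologies

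Asymptotic statements refer to a sequence of groups whose orders tend to infinity, and we pass to subsequences freely. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants. If $g$ acts on a set $\Omega$, then $\mathrm{fix}(g,\Omega)$ is its number of fixed points and $\mathrm{fpr}(g,\Omega)=\mathrm{fix}(g,\Omega)/|\Omega|$. The number of conjugacy classes of a group $H$ is $\mathrm{cl}(H)$.

### 2.1 Known results

Below, $T$ is a non-abelian finite simple group, and $c,C$ denote positive absolute constants.

**(F1)** [7] If every proper quotient of a finite group $G$ is cyclic, then every non-identity element of $G$ belongs to a generating pair.

**(F2)** An almost simple group $A$ satisfies $\mathrm{cl}(A)\le|A|^{0.41}$ [12]. Also $|\mathrm{Out}(T)|=O(\log|T|)$.

**(F3)** Let $T$ be of Lie type of rank $r$ over $\mathbb F_q$, and let $d$ be the least degree of a nontrivial irreducible complex character of $T$. Then $d\ge q^{cr}$ [20] and $\mathrm{cl}(T)\le d^C$ [12]. An almost simple group with socle $T$ has $O(r^6+r\log q)=d^{o(1)}$ classes of core-free maximal subgroups [16].

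**(F4)** [21] If $T$ is of Lie type, $\chi\in\mathrm{Irr}(T)$ and $u\in T$, then $|\chi(u)|\le\chi(1)^{1-c\log|u^T|/\log|T|}$.

**(F5)** The groups $A_\ell$ and $S_\ell$ have $O(\ell)$ classes of maximal subgroups [23]. For large $\ell$, the transitive ones other than $A_\ell$ have index at least $2^{\ell/2}$.

**(F6)** [26] There is a constant $\theta<1$ such that, if $\ell>4$ and $a\in S_\ell$ moves $s$ points, then every partition $\lambda$ of $\ell$ satisfies
$$|\chi_\lambda(a)|/\chi_\lambda(1)\le\max\{\theta,\lambda_1/\ell,\lambda_1'/\ell\}^{cs}.$$

**(F7)** [14] A loopless digraph on $n\ge2$ vertices with all in-degrees and out-degrees at least $n/2$ has a directed Hamiltonian cycle.

**(F8)** (Frankl, Rödl, Pippenger; see [18].) For each $\varepsilon>0$ there is $\delta>0$ with the following property. Give the edges of a $3$-uniform hypergraph non-negative weights of total $W$. Suppose that the weight through each vertex is at most $1$, and the weight through each pair of vertices is at most $\delta$. Then there is a matching with at least $(1-\varepsilon)W$ edges.

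**(F9)** [11] Fix a Lie type. Let $\mathbf G$ be the adjoint algebraic group with Steinberg endomorphism $F$, and let $G=[\mathbf G^F,\mathbf G^F]$. Say that a subgroup has *maximal rank* if it is $N_G(\mathbf M)$ for a proper $F$-stable closed connected subgroup $\mathbf M$ containing a maximal torus. As $q\to\infty$, the maximal subgroups not of maximal rank together contain $o(|G|)$ elements.

### 2.2 A criterion for Hamiltonian cycles

Suppose that $G$ is insoluble and that all its proper quotients are cyclic. Then $G$ has a unique minimal normal subgroup $N$, which is non-abelian, and $C_G(N)=1$. Put $n=|N|$ and $m=|G:N|$, and assume that $m\ge2$. Choose $x$ generating $G$ modulo $N$, and let $X_i=Nx^i$ for $i\in\mathbb Z_m$. For $g\in G$ define
$$Q(g)=\sum_M\mathrm{fpr}(g,G/M),$$
where $M$ runs over representatives of the classes of maximal subgroups with $MN=G$. Let
$$B=\{g\in G\setminus\{1\}:Q(g)>2/5\}.$$

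**Lemma 2.1.** *Let $1\ne g\in X_i$.*

(a) *If $\gcd(i,j,m)=1$, then $g$ has at least $(1-Q(g))n$ neighbours in $X_j$.*

(b) *The vertex $g$ has at least $|C_G(g)|$ neighbours in each of $X_{i-1}$ and $X_{i+1}$.*

*Proof.* (a) If $h\in X_j$ and $\langle g,h\rangle\neq G$, then $g$ and $h$ lie in a maximal subgroup $M$ with $MN=G$. Such a subgroup contains a proportion $1/|G:M|$ of $X_j$. The sum of these proportions over all $M\ni g$ is $Q(g)$.

(b) By (F1), $g$ has a neighbour $h$, say in $X_j$, and then $\gcd(i,j,m)=1$. Let $v$ be the product of the primes dividing $m$ but not $j$. Then $j+vi$ is a unit modulo $m$, so some generator $y$ of $\langle hg^v\rangle$ lies in $X_1$. Hence $y^{\pm1}g\in X_{i\pm1}$ are neighbours of $g$. Conjugation by $C_G(g)$ preserves each coset, and it acts freely on the neighbours of $g$ because $Z(G)=1$. ∎

**Lemma 2.2.** *If $n$ is sufficiently large and $|B|\le n^{0.48}$, then $\Gamma(G)$ is Hamiltonian.*

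*Proof.* Call the elements outside $B\cup\{1\}$ *good*. Since $B$ is a union of conjugacy classes, each $g\in B$ has $|C_G(g)|\ge|G|/|B|\ge n^{0.52}$. By Lemma 2.1, every vertex of $X_i$ therefore has at least $n^{0.52}$ neighbours in each of $X_{i\pm1}$, and a good vertex has at least $3n/5$.

By Lemma 2.1(a) there are adjacent good vertices $u\in X_{-1}$ and $v\in X_1$. Temporarily add $1$ as a vertex joined to $u$ and $v$. Call a path *ascending* if each step goes from some $X_i$ to $X_{i+1}$.

We construct disjoint ascending paths $P_g$ for $g\in B\cup\{1\}$, beginning with $g=1$. From $g$, go backwards at least one step until $X_0$ is reached, and forwards at least one step until $X_{m-1}$ is reached. Use only good vertices that have not yet been used. Each $P_g$ meets all cosets equally often, and at most twice. Thus at most $3(|B|+1)<n^{0.52}$ vertices of a coset are unavailable at any time, and the construction succeeds.

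The unused vertices are good, and they form sets $Y_i\subseteq X_i$ of a common size $n-o(n)$. The bipartite graph between $Y_i$ and $Y_{i+1}$ has minimum degree greater than $n/2$, so it has a perfect matching by Hall's theorem. The matchings for $0\le i\le m-2$, together with the paths $P_g$, partition $G$ into $n-o(n)$ ascending paths from $X_0$ to $X_{m-1}$. All these paths have good ends.

Form a digraph on the set of paths, with an arc $P\to P'$ whenever $P\ne P'$ and the last vertex of $P$ is adjacent to the first vertex of $P'$. Its in-degrees and out-degrees are at least $3n/5-o(n)$. By (F7) the paths can be joined into one cycle. Replacing the segment $u,1,v$ by the edge $uv$ gives a Hamiltonian cycle of $\Gamma(G)$. ∎

### 2.3 A criterion for large cliques

Let $G$ be normal in a finite group $\widehat G$. By a *structure* we mean a point of a $\widehat G$-set, such as a subspace or a subgroup.

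**Lemma 2.3.** *Let $g_1,\dots,g_l\in G$ be elements whose least order tends to infinity, and let $W_1,\dots,W_l$ be positive numbers with sum $W$. Suppose that some $\widehat G$-orbits of structures are given, each labelled heavy or light, such that every maximal subgroup containing some $g_i$ fixes one of these structures. Assume the following.*

(i) *Each $g_i$ fixes at least one and at most three heavy structures.*

(ii) *Each heavy orbit $\Omega$ satisfies $\sum_iW_i\,\mathrm{fix}(g_i,\Omega)\le|\Omega|$.*

(iii) *Any two heavy structures fixed by the same $g_i$ can be named $\alpha,\beta$ so that $|\alpha^{\widehat G}|\ge W/3$ and $|\beta^{G_\alpha}|\to\infty$ uniformly.*

(iv) *The sum of $W\max_i\mathrm{fix}(g_i,\Omega)^2/|\Omega|$ over the light orb␀its $\Omega$ tends to $0$.*

*Then $\omega(G)\ge(1-o(1))W$.*

*Proof.* Spread the weight $W_i$ uniformly over the $\widehat G$-conjugates of the generators of $\langle g_i\rangle$. Let $w(g)$ be the resulting weight of $g$. Let $w(\alpha)$ be the total weight of the elements fixing $\alpha$, and $w(\alpha,\beta)$ that of the elements fixing both $\alpha$ and $\beta$.

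By symmetry, $w(\alpha)=\sum_iW_i\,\mathrm{fpr}(g_i,\Omega)$ for $\alpha\in\Omega$. So $w(\alpha)\le1$ for heavy $\alpha$, and the sum of $w(\alpha)^2$ over light $\alpha$ is $o(W)$. If $w(g)>0$, then all generators of $\langle g\rangle$ have the same weight and fix a common heavy structure. Hence $w(g)=o(1)$. The sum of $w(\alpha,\beta)$ over ordered pairs of distinct heavy structures is at most $6W$. By (iii) and symmetry, each such $w(\alpha,\beta)$ is $o(1)$.

Fix $\varepsilon>0$ and a large constant $L$. Select each $g\in G$ independently with probability $Lw(g)$. Discard a selected element in any of the following cases.

- It fixes a light structure in common with another selected element.
- It fixes two heavy structures in common with another selected element.
- It fixes a heavy structure that is fixed by more than $(1+\varepsilon)L$ other selected elements.

The expected numbers discarded in the first two cases are $o(W)$. In the third case Chebyshev's inequality gives at most $3W/\varepsilon^2$. So, if $L$ is large enough, at least $(1-\varepsilon)LW$ elements remain in some outcome.

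Regard each remaining element as an edge consisting of the heavy structures that it fixes, padded to size three with new vertices. Give each edge the weight $1/((1+\varepsilon)L+1)$. Any two vertices lie in at most one edge, so (F8) applies for large $L$. It gives a matching of size $(1-O(\varepsilon))W$. No two elements of this matching lie in a common maximal subgroup, so they form a clique. ∎

**Lemma 2.4.** *In the setting of (F9), let $\mathbf T$ be an $F$-stable maximal torus and let $T=G\cap\mathbf T$. For all but $o(|T|)$ elements $g\in T$, every maximal subgroup containing $g$ is $N_G(\mathbf M)$ for a proper $F$-stable closed connected subgroup $\mathbf M\ge\mathbf T$.*

*Proof.* Let $e$ be the order of the Weyl group. For all but $o(|T|)$ elements $g\in T$ we have $C_{\mathbf G}(g^e)=\mathbf T$. The $\mathbf G^F$-conjugates of these elements form a proportion of $G$ that is bounded away from zero. By (F9), after excluding $o(|T|)$ more elements, each maximal overgroup of $g$ has the form $N_G(\mathbf M)$ with $\mathbf M$ of maximal rank. By the Frattini argument, $|N_{\mathbf G}(\mathbf M):\mathbf M|$ divides $e$. Thus $g^e$ lies in a maximal torus of $\mathbf M$, which must be $\mathbf T$. ∎

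## 3 Hamiltonian cycles

We keep the notation of Section 2.2 and prove the following result.

**Proposition 3.1.** *If $G$ is not a symmetric group and $n$ is sufficiently large, then $|B|\le n^{0.48}$.*

This implies Theorem 1.2. Indeed, the condition on quotients is necessary, and soluble groups, large simple groups and large symmetric groups are covered by [5]. Every other large group satisfying the condition is as in Section 2.2. For these groups $n\to\infty$ because $G\le\mathrm{Aut}(N)$, and Lemma 2.2 applies.

Write $N=T_1\times\dots\times T_k$ with $T_i\cong T$ simple. Then $G$ permutes the factors as a regular cyclic group; let $K$ be the kernel of this action. Let $A$ be the almost simple group induced on $T=T_1$ by $N_G(T_1)$. Identifying the factors by powers of $x$, we write elements of $K$ as $(g_1,\dots,g_k)\in A^k$. Note that $m\le k|\mathrm{Out}(T)|=n^{o(1)}$. Put
$$B_0=\{g\in K:|g^N|<n^{0.01}\}.$$
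A coset of $T$ in $A$ contains at most $\mathrm{cl}(T)$ orbits of $T$ under conjugation. Hence (F2) gives
$$|B_0|\le m\,\mathrm{cl}(T)^k\,n^{0.01}\le n^{0.42+o(1)}.\tag{3.1}$$

Let $M$ be a maximal subgroup with $MN=G$. Then $M\cap N\ne1$, since a finite group with a cyclic maximal subgroup is soluble. By the O'Nan–Scott theorem [2], there are two possibilities.

- *Product type.* The action on $G/M$ is the product action on $\Delta^k$ for a faithful primitive $A$-set $\Delta$. The set $\Delta$ determines the class of $M$. This includes the case $k=1$.
- *Diagonal type.* The factors are partitioned into $G$-invariant blocks of prime size $e$, and $M\cap N$ is a product of full diagonal subgroups, one for each block.

Write $Q=Q_1+Q_2$ for the corresponding decomposition.

### 3.1 Subgroups of diagonal type

**Lemma 3.2.** *We have $Q_2(g)=o(1)$ uniformly for $g\in G\setminus B_0$.*

*Proof.* The prime $e$ determines the blocks. The $N$-class of $M\cap N$ is $G$-invariant. It is therefore determined by the isomorphism linking $T_1$ to its conjugate by $x^{k/e}$, taken modulo inner automorphisms. So there are at most $k|\mathrm{Out}(T)|=n^{o(1)}$ classes of diagonal type, and it suffices to show that $\mathrm{fpr}(g,G/M)\le n^{-c}$.

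Identify $G/M$ with the set of $N$-conjugates of $M\cap N$. This is a product, over the blocks, of sets of $|T|^{e-1}$ diagonal subgroups.

*Case 1: $g$ moves a block.* Then $g$ moves every block, so $\mathrm{fpr}(g,G/M)\le|G:M|^{-1/2}\le n^{-1/4}$.

*Case 2: $g\notin K$ fixes every block.* Then $g$ acts on each block as an $e$-cycle. A $g$-invariant diagonal subgroup on the block containing $T_1$ is determined by its linking isomorphism $\tau:T_1\to T_1^g$. There are at most $|T|$ choices for $\tau$ within the given $N$-class. If $e\ge3$, the proportion fixed on each block is therefore at most $|T|^{2-e}\le|T|^{-e/3}$.

If $e=2$, invariance says that the automorphism $\tau g$ of $T_1$ has the same square as $g$. Here $\tau g$ ranges over a coset of $T$ in $\mathrm{Aut}(T)$. The elements of a coset cannot all have the same square, since some automorphism would then invert every element of $T$. Moreover, by the Frobenius–Schur formula and (F2), an element of $\mathrm{Aut}(T)$ has at most
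$$\sum_{\chi\in\mathrm{Irr}(\mathrm{Aut}(T))}\chi(1)\le\bigl(\mathrm{cl}(\mathrm{Aut}(T))\,|\mathrm{Aut}(T)|\bigr)^{1/2}\le|\mathrm{Aut}(T)|^{0.705}$$
square roots. Thus the proportion fixed on each block is at most $|T|^{-c}$, for an absolute constant $c>0$.

*Case 3: $g\in K\setminus B_0$.* Consider one block, with its factors numbered $1,\dots,e$. If $g$ fixes a diagonal subgroup on it, then the isomorphism linking $T_1$ to $T_j$ carries $g_1$ to $g_j$. For each $j\geq2$, a proportion at most $1/|g_j^T|$ of the available isomorphisms do so. Also $|g_1^T|=\dots=|g_e^T|$. Multiplying over the blocks gives
$$\mathrm{fpr}(g,G/M)\le|g^N|^{-(e-1)/e}\le n^{-0.005}.$$
∎

### 3.2 Subgroups of product type

Let $\mathcal D$ be the set of faithful primitive $A$-sets, up to equivalence. We may assume that $T$ is fixed, or is of Lie type with $|T|\to\infty$, or is $A_\ell$ with $\ell\to\infty$.

If $g\notin K$, then $g$ has at most $k/2$ cycles on the factors, so
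$$Q_1(g)\le\sum_{\Delta\in\mathcal D}|\Delta|^{-k/2}=o(1).\tag{3.2}$$
For fixed $T$ the last estimate holds because $k\to\infty$. In the other cases it follows from $k\ge2$ together with (F5), or with (F3) and the inequality $|\Delta|>d$.

If $g\in K$, then
$$Q_1(g)\le\sum_{\Delta\in\mathcal D}\ \prod_{i=1}^k\mathrm{fpr}(g_i,\Delta).\tag{3.3}$$

**Lemma 3.3.** *If $T$ is fixed or of Lie type, then $Q_1(g)=o(1)$ uniformly for $g\in K\setminus B_0$.*

*Proof.* At least $k/100$ coordinates of $g$ are nontrivial. This proves the claim for fixed $T$.

Let $T$ be of Lie type. Some coordinate $a$ of $g$ satisfies $|a^T|\ge|T|^{0.01}$. For $\eta>0$ let $Z=\{u\in T:|u^T|<|T|^\eta\}$. If $Z\neq\{1\}$, then $d<|T|^\eta$, and so $\mathrm{cl}(T)\le|T|^{C\eta}$ by (F3). In either case $|Z|\le|T|^{(C+1)\eta}$. Fix $\eta$ so that $|Z|\le|T|^{0.005}$.

Let $\Delta\in\mathcal D$. Since $T$ is transitive on $\Delta$, applying (F4) to the permutation character gives
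$$\mathrm{fpr}(u,\Delta)\le d^{-1}+d^{-c\eta}\qquad(u\in T\setminus Z).$$
Choose $t\in T$ uniformly at random. By transitivity, the expected proportion of points fixed by both $a$ and $a^t$ is $\mathrm{fpr}(a,\Delta)^2$. These points are fixed by $a^{-1}a^t$, which is uniformly distributed on a subset of $T$ of size $|a^T|$. Hence
$$\mathrm{fpr}(a,\Delta)^2\le|T|^{-0.005}+d^{-1}+d^{-c\eta}.$$
Since $|\mathcal D|=d^{o(1)}$, the result follows from (3.3). ∎

**Lemma 3.4.** *Let $T=A_\ell$ with $\ell$ large, and let $k\ge2$. If the coordinates of $g\in K$ move at least $0.47k\ell$ points in total, then $Q_1(g)<0.395$.*

*Proof.* Let $a,b$ be the two coordinates with the fewest fixed points, and let $\alpha\le\beta$ be their proportions of fixed points. Then $\alpha+\beta\le1.06$, so $\alpha\le0.53$ and $\alpha\beta\le0.2809$.

First let $\Delta\in\mathcal D$ have a stabilizer that is transitive on the $\ell$ points. Let $\pi$ be the permutation character of $S_\ell$ on the cosets of this stabilizer, so that $\mathrm{fpr}(a,\Delta)\le2\pi(a)/\pi(1)$. Each $\chi_\lambda$ occurs in $\pi$ at most $\chi_\lambda(1)$ times. The constituents with $\max\{\lambda_1,\lambda_1'\}>\ell-\sqrt\ell$ therefore have total degree at most $\ell^{O(\sqrt\ell)}$. Applying (F6) to the others and using $\pi(1)\ge2^{\ell/2}$, we obtain $\mathrm{fpr}(a,\Delta)\le e^{-c\sqrt\ell}$. By (F5), these actions contribute $o(1)$ to (3.3).

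Now let $\Delta_j$ be the set of $j$-subsets, where $j<\ell/2$. There are at least $0.15\ell$ disjoint pairs of the form $\{z,z^a\}$ with $z^a\ne z$, and an $a$-invariant set splits none of them. Form a random subset by including each point independently with probability $j/\ell$. It splits no pair with probability at most $e^{-0.15j}$, and it has size $j$ with probability at least $1/(3\sqrt j)$. Thus
$$\mathrm{fpr}(a,\Delta_j)\le3\sqrt j\,e^{-0.15j}.$$
Choose a constant $J$ such that these bounds sum to less than $0.001$ over $j>J$.

An invariant set either consists of fixed points or contains a pair $\{z,z^a\}$ with $z^a\ne z$. So $\mathrm{fpr}(a,\Delta_j)\le\alpha^j+O(J^2/\ell)$ for $j\le J$, and similarly for $b$. Consequently
$$Q_1(g)\le\sum_{j\ge1}0.2809^{\,j}+0.001+o(1)<0.395.$$
∎

We can now prove Proposition 3.1. If $T$ is fixed or of Lie type, then $B\subseteq B_0$ by (3.2) and Lemmas 3.2 and 3.3. If $T=A_\ell$ with $\ell$ large, then $k\ge2$, since $m\ge2$ and $G\ne S_\ell$. In this case $B\setminus B_0$ consists of elements of $K$ that fail the hypothesis of Lemma 3.4. There are at most
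$$(\ell+1)^k\ell^{\,0.47k\ell}=n^{0.47+o(1)}$$
such elements. Together with (3.1), this completes the proof.

## 4 Cliques in classical groups

In this section $G$ is a simple classical group. Its natural module $V$ has dimension $n$ over $\mathbb F$, where $\mathbb F=\mathbb F_{q^2}$ for unitary groups and $\mathbb F=\mathbb F_q$ otherwise. For symplectic and orthogonal groups put $m=\lfloor n/2\rfloor$. Let $\widehat G$ be the projective isometry group, and identify elements with suitable matrix representatives. We may assume that $n$ is fixed or that $n\to\infty$.

We use the following structures; see [19, Chapter 4].

- $\mathcal D_a$ consists of the unordered decompositions $\{U,U^\perp\}$ with $U$ non-degenerate and $\dim U\le n/2$. Here $\dim U=a$ in the unitary case and $\dim U=2a$ otherwise. In the orthogonal case $U$ has minus type.
- $\mathcal F_b$, for a prime $b$, consists of the subfields of $\mathrm{End}(V)$ of degree $b$ over $\mathbb F$ such that the form on $V$ is the trace of a form of the same kind over that subfield.
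- $\mathcal F_u$, in the symplectic and orthogonal cases, consists of the quadratic subfields over which the form comes from a Hermitian form.
- $\mathcal P$ consists of the nonzero proper totally singular subspaces (all nonzero proper subspaces in the linear case), together with all $1$-spaces in the orthogonal case.

Each set $\mathcal D_a$, $\mathcal F_b$ or $\mathcal F_u$ that we use is a single $\widehat G$-orbit. The group orders give the following sizes, up to absolute constant factors.

| Type | $\mathcal D_a$ | $\mathcal F_b$ | $\mathcal F_u$ | $\mathcal P$ (upper bound) |
|---|---|---|---|---|
| linear | | $q^{n^2(1-1/b)}/b$ | | $q^{n^2/4}$ |
| unitary | $q^{2a(n-a)}$ | $q^{n^2(1-1/b)}/b$ | | $q^{n^2/3}$ |
| symplectic | $q^{4a(m-a)}$ | $q^{2m^2(1-1/b)}/b$ | $q^{m^2+m}$ | $q^{(4m+1)^2/24}$ |
| orthogonal, $n=2m$ | $q^{4a(m-a)}$ | $q^{2m^2(1-1/b)}/b$ | $q^{m^2-m}$ | $q^{(4m+1)^2/24}$ |

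**Proposition 4.1.** *Let $W$ be the number of structures in the main family of $G$ in Table 1. Then $\omega(G)$ and $\sigma(G)$ are both $(1+o(1))W$.*

| Row | $G$ | Conditions | Main family | Order of $W$ |
|---|---|---|---|---|
| 1 | $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_n(q)$ | $n$ odd if unitary | $\mathcal F_b$, $b$ the least prime dividing $n$ | $q^{n^2(1-1/b)}/b$ |
| 2 | $\mathrm{PSp}_6(q)$ | $q$ odd | $\mathcal F_3$ | $q^{12}$ |
| 3 | $\mathrm{PSp}_{2m}(q)$ | $q$ odd, $m\ge5$ odd | $\mathcal F_u$ | $q^{m^2+m}$ |
| 4 | $\mathrm{P\Omega}^-_{2m}(q)$ | $m\ge4$ | $\mathcal F_2$ for $m$ even, $\mathcal F_u$ for $m$ odd | $q^{m^2}$, resp. $q^{m^2-m}$ |
| 5 | $\mathrm{PSU}_n(q)$ | $n\ge4$ even | all $\mathcal D_a$ with $a$ odd | $q^{n^2/2-2}$ if $4$ divides $n$, else $q^{n^2/2}$ |
| 6 | $\mathrm{P\Omega}^+_{2m}(q)$ | $m\ge5$ odd | all $\mathcal D_a$ | $q^{m^2-1}$ |
| 7 | $\mathrm{PSp}_{2m}(q)$ | $q$ odd, $m$ even | $\mathcal F_2$ and all $\mathcal D_a$ with $a$ odd | $q^{m^2}$ |
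| 8 | $\mathrm{P\Omega}^+_{2m}(q)$ | $m\ge4$ even | the smaller of $\mathcal F_2^+$ and $\bigcup_{a\text{ even}}\mathcal D_a$ | $q^{m^2}$ if $4$ divides $m$, else $q^{m^2-4}$ |
| 9 | $\mathrm{Sp}_{2m}(q)$ | $q$ even, $m\ge2$ | quadratic forms polarizing to the given form | $q^{2m}$ |
| 10 | $\Omega_{2m+1}(q)$ | $q$ odd, $m\ge3$ | all $1$-spaces | $q^{2m}$ |

*Table 1. The main families. The set $\mathcal F_2^+$ is defined in Lemma 4.2.*

### 4.1 The upper bound

Let $G$ be unitary, symplectic, or orthogonal of even dimension. If $g\in G$ fixes no member of $\mathcal P$, then $V$ is an orthogonal sum of non-degenerate irreducible $\langle g\rangle$-modules. Write their dimensions as $a_1,\dots,a_s$ in the unitary case and as $2a_1,\dots,2a_s$ otherwise. We call $(a_1,\dots,a_s)$ the *shape* of $g$.

In the unitary case all $a_i$ are odd. In the orthogonal case all summands have minus type, so $s$ is even exactly when $V$ has plus type. On each summand $g$ generates a field. By embedding a common subfield diagonally, we see that $g$ fixes a member of $\mathcal F_b$ if $b$ divides every $a_i$. In the symplectic and orthogonal cases, $g$ fixes a member of $\mathcal F_u$ if every $a_i$ is odd.

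**Lemma 4.2.** *In row 8, the set $\mathcal F_2$ is a disjoint union of two sets $\mathcal F_2^+$ and $\mathcal F_2^-$ of equal size, such that every element of shape $(a,m-a)$ with $a$ even fixes a member of each.*

*Proof.* The isometries $h$ with $\mathrm{rank}(h-1)$ even form a subgroup $H$ of index two in the orthogonal group. Let $E\in\mathcal F_2$. Its normalizer is generated by the $E$-linear isometries and by conjugation of coordinates in a hyperbolic $E$-basis. The latter map $h$ has $\mathrm{rank}(h-1)=m$. So the normalizer lies in $H$, and $H$ has two orbits $\mathcal F_2^\pm$ of equal size.

Let $g$ have shape $(a,b)$ with $a$ and $b$ even. Identify its second summand with $\mathbb F_{q^{2b}}$, so that $g$ acts by multiplication and the quadratic form is $\mathrm{Tr}_{\mathbb F_{q^b}/\mathbb F_q}(v^{q^b+1})$. Let $h$ act trivially on the first summand and as $v\mapsto v^q$ on the second. Then $h$ is an isometry with $\mathrm{rank}(h-1)=2b-1$. It interchanges the two diagonally embedded quadratic subfields, and $g$ fixes both of them. ∎

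We claim that every element of $G$ fixes a member of the main family or one of $o(W)$ further structures. This gives $\sigma(G)\le(1+o(1))W$. In rows 1–8 we have $|\mathcal P|=o(W)$, so we consider only elements fixing no member of $\mathcal P$.

*Rows 1–3.* An irreducible element fixes a member of the main family. Any other element fixes a member of some $\mathcal D_a$. The sum of the $|\mathcal D_a|$ is $O(q^{n^2/2})$ in the unitary case and $O(q^{m^2-1})$ in the symplectic case, which is $o(W)$.

*Row 4.* If $s=1$, the element fixes a member of the main family. Otherwise $s\ge3$, and it fixes a member of some $\mathcal D_a$ with $a\le m/3$. These sets have total size $O(q^{8m^2/9})$, which is $o(W)$ unless $m\in\{5,7,9\}$. For these three values, $4a(m-a)<m^2-m$ whenever $a\le m/3$, except when $(m,a)=(9,3)$. An element of shape $(3,3,3)$ fixes a member of $\mathcal F_u$.

*Rows 5–7.* In rows 5 and 6 we have $s\ge2$, and we use a smallest summand. In row 7, either all $a_i$ are even and we use $\mathcal F_2$, or at least two are odd and we use a smallest such summand.

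*Row 8.* If $s\ge4$, we use $\mathcal D_a$ with $a\le m/4$, and these sets have total size $O(q^{3m^2/4})=o(W)$. If $s=2$ and both parts are odd, we use $\mathcal F_u$, which also has size $o(W)$. If both parts are even, then by Lemma 4.2 either candidate for the main family will do.

*Rows 9–10.* In characteristic two, every symplectic transformation fixes a quadratic form polarizing to the given form [9]. Every element of $\mathrm{SO}_{2m+1}(q)$ has eigenvalue $1$.

### 4.2 Elements with few overgroups

A *Singer element* is a generator of an irreducible maximal torus of $G$. By Bereczky's theorem [3], for all but finitely many $G$, each maximal overgroup of a Singer element $g$ is a field extension subgroup or, in row 9, the stabilizer of a quadratic form. If $g$ normalizes a field of prime degree $b$, then the irreducible element $g^b$ centralizes it. So that field is the unique subfield of $\mathbb F[g]$ of degree $b$.

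We also need reducible elements. Let $V=V_0\perp V_1\perp V_2$, where $V_1$ and $V_2$ are summands of the kind occurring in a shape. We take $V_0=0$ except in row 10, where $\dim V_0=1$ and $V_1=0$ is allowed. If $n\to\infty$, assume that the nonzero spaces among $V_1,V_2$ have dimension at least $n/4$. Let $T$ be a maximal torus of $G$ acting irreducibly on each nonzero summand. Let $E$ be the associated $n$-dimensional algebra, which is a product of one field for each nonzero summand.

**Lemma 4.3.** *For large $G$ there is $g\in T$, of order tending to infinity and with $\mathbb F[g]=E$, such that each maximal subgroup $M$ containing $g$ satisfies one of the following.*

(a) *$M$ stabilizes a nonzero $V_i$, or the pair $\{V_1,V_2\}$, or a member of $\mathcal F_b$ or $\mathcal F_u$ contained in $E$.*

(b) *$G$ is in row 9 and $M$ stabilizes a quadratic form.*

(c) *$n\to\infty$ and $|M|\le|G|^{0.4}$.*

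*Proof.* Put $e=n!$ if $n$ is fixed, and $e=2$ if $n\to\infty$. All but $o(|T|)$ elements $g\in T$ satisfy $\mathbb F[g^e]=E$, and these elements have orders tending to infinity.

If $n$ is fixed, choose such a $g$ as in Lemma 2.4. Then $M$ has maximal rank. So it stabilizes a subspace, a decomposition into subspaces of equal dimension, an extension field of prime degree, or a quadratic form as in (b).

If $n\to\infty$, we use Aschbacher's theorem [1, 19] and Liebeck's bound on the orders of almost simple irreducible subgroups [22]. They show that a maximal subgroup of order greater than $|G|^{0.4}$ is as in (b), or is a subfield subgroup, or stabilizes a subspace, a decomposition into two summands, or a quadratic field. The subfield subgroups in question are those over $\mathbb F_{q^{1/2}}$, and the symplectic and orthogonal subgroups of unitary groups. If $r$ is the rank of $G$, these subgroups together meet at most $q^{r/2+o(r)}$ conjugacy classes. On the other hand $|T|=q^{r-o(r)}$, and each class contains $O(n^3)$ of the elements of $T$ under consideration. So we may choose $g$ outside all these subfield subgroups.

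In both cases, the subspaces invariant under $g^e$ are the sums of the $V_i$. Hence a decomposition stabilized by $M$ is $\{V_1,V_2\}$. A field normalized by $M$ is centralized by $g^e$, and so it lies in $E$. ∎

The subgroups in (c) will always be light. They form $|G|^{o(1)}$ classes by (F3), and
$$\mathrm{fix}(g,G/M)=\frac{|g^G\cap M|\,|C_G(g)|}{|M|}\le|C_G(g)|=|G|^{o(1)}.\tag{4.1}$$
We use Lemma 4.3 only in rows 5–10, where $W\le|G|^{1/2+o(1)}$ as $n\to\infty$. So these subgroups contribute $o(1)$ to condition (iv) of Lemma 2.3. Note also that $E$ has at most $b$ subfields of degree $b$.

### 4.3 The lower bound

We apply Lemma 2.3. Unless stated otherwise, the orbits in the main family are heavy, and all other structures arising from Section 4.2 are light. When $n\to\infty$ in rows 5–8, we omit shapes having a summand of dimension less than $n/4$. This loses only $o(W)$ of the total weight.

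*Rows 1–4.* Use one Singer element, with weight $W$. It fixes exactly one member of the main family, and at most one field of each other prime degree.

In row 1, a prime divisor $b'>b$ of $n$ satisfies $n^2(1/b-1/b')\ge n$. So the sum in (iv) is $O(n^2q^{-n})$. In rows 3 and 4 the other fields have odd degree, and the sum is $O(m^2q^{m-m^2/3})$. Both bounds tend to zero.

In row 2, declare $\mathcal F_u$ heavy as well. Condition (ii) holds because $|\mathcal F_3|\sim q^{12}/3$ and $|\mathcal F_u|\sim q^{12}/2$. The stabilizer of $\alpha\in\mathcal F_3$ contains $\mathrm{PSL}_2(q^3)$, which fixes no quadratic field. The least index of a proper subgroup of $\mathrm{PSL}_2(q^3)$ tends to infinity, so (iii) holds.

*Rows 5–7.* For each $\mathcal D_a$ in the main family, use an element from Lemma 4.3 with $\{V_1,V_2\}\in\mathcal D_a$, and give it weight $|\mathcal D_a|$. In row 7 also use a Singer element, with weight $|\mathcal F_2|$.

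Each of these elements fixes exactly one heavy structure, so (i)–(iii) hold. The other field structures that they fix have odd degree or, in row 7, belong to $\mathcal F_u$. Those of odd degree contribute $O(n^4q^{-n^2/12})$ to (iv), and $\mathcal F_u$ contributes $O(q^{-m})$.

*Row 8.* Let $D=\sum_{a\text{ even}}|\mathcal D_a|$, so that $W=\min\{D,|\mathcal F_2|/2\}$. For even $a$, use an element of shape $(a,m-a)$ from Lemma 4.3, with weight $W|\mathcal D_a|/D$. Declare $\mathcal F_2$ and these sets $\mathcal D_a$ heavy.

Each element fixes one decomposition and two members of $\mathcal F_2$, which gives (i) and (ii). The stabilizer of $\alpha\in\mathcal F_2$ contains the image of the perfect group $\Omega_m^+(q^2)$. This group is irreducible on $V$ with centralizer algebra $\alpha$, so it fixes no other heavy structure. The least index of its proper subgroups tends to infinity, which gives (iii). The remaining fields have odd degree, and (iv) follows as before.

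*Row 9.* Use a Singer element, weighted by the number of quadratic forms of minus type. Also use an element of shape $(\lfloor m/2\rfloor,\lceil m/2\rceil)$ from Lemma 4.3, weighted by the number of forms of plus type. Neither element has eigenvalue $1$. So each fixes exactly one form, and this form has the corresponding type.

If $m\ge3$, the fields and decompositions contribute $O(m^4q^{2m-m^2+1})=o(1)$ to (iv). If $m=2$, then $\mathcal F_u$ contributes $O(q^{-2})$, and we declare $\mathcal F_2$ and $\mathcal D_1$ heavy. Their sizes are $q^2(q^2-1)/2$ and $q^2(q^2+1)/2$. These equal the numbers of forms of minus and plus type, so (ii) holds. The two heavy stabilizers containing one of our elements are distinct isomorphic maximal subgroups. Each is the normalizer of its derived subgroup, which is $\mathrm{SL}_2(q^2)$ or $\mathrm{SL}_2(q)^2$. Thus neither stabilizer contains the derived subgroup of the other, and (iii) follows.

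*Row 10.* Use two elements from Lemma 4.3. For the first take $V_1=0$. For the second take $\dim V_1=2\lfloor m/2\rfloor$ and $\dim V_2=2\lceil m/2\rceil$. Each fixes a unique $1$-space, whose orthogonal complement has minus type and plus type respectively. Weight each element by the size of the orbit of that $1$-space. For the second element, the orbits of $V_1$ and $V_2$ have size at least $cq^{4m-2}$, so they contribute $o(1)$ to (iv).

If $n$ is fixed, there are only $o(W)$ singular $1$-spaces, and we are done. If $n\to\infty$, add a third element, weighted by the number of singular $1$-spaces. It acts as a single unipotent Jordan block on a non-degenerate $3$-space $U$, and irreducibly on $U^\perp$. It fixes a unique $1$-space, which is singular. A reducible maximal overgroup stabilizes this $1$-space or $U$, and the orbit of $U$ has size $\asymp q^{3(n-3)}$. An irreducible maximal overgroup has index at least $|G|^{1/2-o(1)}$, whereas $W=|G|^{o(1)}$. By (4.1), condition (iv) holds again.

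In every row $\omega(G)\ge(1-o(1))W$. Together with Section 4.1, this proves Proposition 4.1.

## 5 Cliques in exceptional and alternating groups

**Proposition 5.1.** *If $G$ is a simple exceptional group of Lie type, then $\omega(G)/\sigma(G)\to1$ as $|G|\to\infty$.*

We fix the type, use the notation of (F9), and put $\widehat G=\mathbf G^F$. For Suzuki and Ree groups, $q^2$ denotes the size of the defining field. An $F$-stable closed connected subgroup $\mathbf M$ of maximal rank has $\asymp q^{\dim\mathbf G-\dim\mathbf M}$ conjugates under $\widehat G$. Every element of $G$ lies in a maximal parabolic subgroup or in an $F$-stable maximal torus.

### 5.1 Types ${}^2B_2$, ${}^2G_2$, ${}^3D_4$, ${}^2F_4$ and $E_8$

Let $\mathcal T$ be the set of $F$-stable maximal tori that lie in no larger proper $F$-stable closed connected subgroup. For large $q$, each of these groups has a maximal torus whose only maximal overgroup is its normalizer [27]. So $\mathcal T$ is nonempty, and $|\mathcal T|\asymp q^{\dim\mathbf G-r}$, where $r$ is the rank of $\mathbf G$.

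There are only $O(q^{\dim\mathbf G-r-1})$ proper $F$-stable closed connected subgroups that properly contain a maximal torus. These subgroups and the members of $\mathcal T$ cover $G$. Hence $\sigma(G)\le(1+o(1))|\mathcal T|$.

By Lemma 2.4, each $\mathbf T\in\mathcal T$ contains an element of $G$ whose only maximal overgroup is $N_G(\mathbf T)$. These normalizers are distinct for large $q$, so $\omega(G)\ge|\mathcal T|$.

### 5.2 Types $G_2$, $F_4$, $E_6$, ${}^2E_6$ and $E_7$

Let $W$ be the number of $F$-stable subgroups in the main family in Table 2. The last column gives the orders, in $\mathbf G^F$, of the tori used for the lower bound.

| $G$ | Main family | Order of $W$ | Tori |
|---|---|---|---|
| $G_2(q)$ | long root subgroups $A_2$ | $q^6$ | $q^2\pm q+1$ |
| $F_4(q)$ | long root subgroups $D_4$ of type ${}^3D_4(q)$ | $q^{24}$ | $q^4-q^2+1$ |
| $E_6^\epsilon(q)$ | subgroups $A_2^3$ of type $\mathrm{SL}_3^\epsilon(q^3)$ | $q^{54}$ | $q^6+\epsilon q^3+1$ |
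| $E_7(q)$ | subgroups $A_7$ of type $\mathrm{SU}_8(q)$ | $q^{70}$ | $q^7+1$ |

*Table 2. The main families for the remaining exceptional groups.*

*The upper bound.* The numbers of maximal parabolic subgroups are $O(q^5)$, $O(q^{20})$, $O(q^{29})$ and $O(q^{53})$ respectively, so they are $o(W)$. It remains to cover the maximal tori. A torus corresponds to an element $w$ of the Weyl group, and each $w$-stable closed subsystem gives an $F$-stable overgroup. For ${}^2E_6$ we use $-w$, which stabilizes the same subsystems.

For $G_2$, every torus lies in its long root subgroup $A_2$. For $F_4$, every torus lies in its long root subgroup $D_4$. If that subgroup is not of type ${}^3D_4(q)$, it lies in an $F$-stable $B_4$, and there are $O(q^{16})$ of these.

For $E_6$ we use Carter's list of classes [8]. An element of a proper parabolic subgroup of the Weyl group, or of class $A_5+A_1$, stabilizes a subsystem $D_5$ or $A_5A_1$. The classes $3A_2$, $E_6$ and $E_6(a_2)$ meet the stabilizer of a subsystem $D_4$. These subsystems give $O(q^{48})$ subgroups in total. The only remaining class is $E_6(a_1)$, whose tori are those in Table 2 and lie in the main family.

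For $E_7$, the Weyl group modulo $\{\pm1\}$ is $\mathrm{Sp}_6(2)$. The pairs of opposite roots correspond to the nonzero vectors. The subsystems $E_6$ and $A_7$ correspond to the quadratic forms of minus and plus type. If $w$ stabilizes a root pair or an $E_6$, then its torus lies in one of $O(q^{64})$ subgroups of type $D_6A_1$ or $E_6T_1$.

Otherwise $w$ stabilizes an $A_7$ by [9], so $w=\pm v$ with $v\in S_8$. Here $v$ is not an $8$-cycle, because a $2$-element fixes one of the $63$ root pairs. If $w=v$, the torus therefore lies in a parabolic subgroup. If $w=-v$, it lies in a member of the main family.

Thus $\sigma(G)\le(1+o(1))W$ in all cases.

*The lower bound.* From each torus in Table 2 choose an element as in Lemma 2.4, with order tending to infinity. Its maximal overgroups are as follows.

- For $G_2$, the element $w$ is a rotation of order $3$ or $6$. The overgroups are the normalizer of the long root $A_2$ and, in characteristic $3$, that of the short root $A_2$.
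- For $F_4$, there is one overgroup ${}^3D_4(q).3$ in odd characteristic. In characteristic $2$ there is one from each of two classes interchanged by a graph automorphism [27].
- For $E_6^\epsilon$, there is a unique overgroup, of type $\mathrm{SL}_3^\epsilon(q^3).3$ [27].
- For $E_7$, the order of an overgroup is divisible by a primitive prime divisor of $q^{14}-1$. By [24, Tables 5.1 and 5.2], the overgroup has type $\mathrm{SU}_8(q)$ or $\mathrm{PSL}_2(q^7)$. There is exactly one of the first type, since an element of order $7$ in $\mathrm{Sp}_6(2)$ fixes a unique quadratic form. There are $O(1)$ of the second type, and they have index $\asymp q^{112}$.

Each chosen element thus has exactly one maximal overgroup coming from the main family. Weight the element by the size of the $\widehat G$-orbit of that overgroup. Declare the subgroups of type $\mathrm{PSL}_2(q^7)$ light and all the others heavy.

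When an element has two heavy overgroups, they are distinct isomorphic maximal subgroups lying in different orbits of equal size. Conditions (ii) and (iii) then follow as for $\mathrm{Sp}_4(q)$ in row 9. Lemma 2.3 gives $\omega(G)\ge(1-o(1))W$. This proves Proposition 5.1, and with it Theorem 1.4.

### 5.3 Alternating groups

*Proof of Theorem 1.5.* Fumagalli, Garonzi and Gheri [13] proved that $\omega(A_n)/\sigma(A_n)\to1$ as $n\to\infty$ through composite numbers. By Theorem 1.4, it remains to consider $A_p$ for a non-projective prime $p>23$.

By the classification of transitive groups of prime degree (see [17]), a proper subgroup of $A_p$ containing a $p$-cycle normalizes the subgroup generated by that cycle. Choosing one generator from each of the $(p-2)!$ Sylow $p$-subgroups therefore gives a clique. These Sylow subgroups and the stabilizers of nonempty proper subsets cover $A_p$. Hence
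$$(p-2)!\le\omega(A_p)\le\sigma(A_p)\le(p-2)!+2^p,$$
and the ratio tends to $1$. ∎
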